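\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}

\title[Wild attractors and the Birkhoff spectrum]{Wild attractors and the failure of the conditional variational principle for smooth interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78, 37C45, 37C70, 37E05}
\thanks{{\it Keywords}: Multifractal analysis, Birkhoff averages, Wild attractors, Hyperbolic dimension}

\begin{document}

\begin{abstract}
We study the range of validity of the conditional variational principle for the Birkhoff spectrum of topologically exact interval maps with non-flat critical points. We first show that, under the Koebe principle, it holds at every level once the basins of wild attractors are removed. Our main result shows that it fails inside these basins, even at levels of zero Lebesgue measure. We construct a topologically exact $C^\infty$ map with negative Schwarzian derivative and non-flat critical points which has a level set of dimension strictly between the hyperbolic dimension and one. Its wild attractor is not uniquely ergodic, and the points with convergent time averages form a set of dimension less than one. The proof rests on an elementary construction of wild attractors from a tower of almost restrictive intervals.
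\end{abstract}

\maketitle

\section{Introduction}
Let $I$ be a compact interval, $f:I\to I$ a smooth map and $\phi:I\to\mathbb R$ a continuous function. The multifractal analysis of Birkhoff averages concerns the level sets
\[
B(\alpha):=\Big\{x\in I:\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\phi(f^k(x))=\alpha\Big\}
\]
and the Birkhoff spectrum $b(\alpha):=\dim_H B(\alpha)$. A conditional variational principle computes $b(\alpha)$ from the entropies and Lyapunov exponents of the invariant measures for which $\phi$ has mean $\alpha$.

Such formulas are due to Barreira and Saussol \cite{BS} for uniformly expanding maps, to Johansson et al.\ \cite{JJOP} for parabolic Markov maps, and to Chung \cite{Ch} and Chung and Takahasi \cite{CT} for maps with critical points and some hyperbolicity. Jordan and Rams \cite{JR} treated piecewise monotone maps on the set of points with positive lower Lyapunov exponent. Recently, Arima \cite{Ar} proved a formula for every topologically exact $C^{1+\epsilon}$ map with non-flat critical points. It covers all levels if the hyperbolic dimension $H$ equals one. If $H<1$, it gives only $H\le b(\alpha)\le1$ on a nonempty interval of levels. Arima also asked whether $b(\alpha)$ is always approximated on uniformly expanding subsets.

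The inequality $H<1$ is associated with wild attractors, that is, Cantor sets which attract a set of positive measure although the map is transitive; see \cite{AL,IT,BT}. Their existence was proved by Bruin, Keller, Nowicki and van Strien \cite{BKNS} for Fibonacci maps of high critical order, and by Bruin \cite{Br} for related combinatorics. The Fibonacci attractor is uniquely ergodic, so its basin lies in a single level set, which has positive measure. This suggests a complete answer: the formula should hold at every level of zero Lebesgue measure.

In this paper we show that wild attractors are the only obstruction to the formula, and that the suggested answer is correct when they are uniquely ergodic. We then show that it is false in general. The main novelty is a construction of wild attractors which avoids the delicate real bounds of \cite{BKNS}. It leaves enough freedom to insert arbitrarily long saddle-node cascades at a bounded geometric cost.

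\subsection{Main results}
Let $f:I\to I$ be topologically exact, with H\"older continuous derivative and only non-flat critical points, as in \cite{Ar}. Let $M(f)$ be the set of invariant Borel probability measures, $h(\mu)$ the entropy and $\chi(\mu):=\int\log|f'|\,d\mu$. Define
\begin{align*}
H&:=\sup\{h(\mu)/\chi(\mu):\mu\in M(f),\ \chi(\mu)>0\},\\
D_0(\alpha)&:=\lim_{\epsilon\to0}\sup\Big\{\frac{h(\mu)}{\chi(\mu)}:\mu\in M(f),\ \chi(\mu)>0,\ \Big|\int\phi\,d\mu-\alpha\Big|<\epsilon\Big\}.
\end{align*}
Let $[\alpha_{\min},\alpha_{\max}]$ be the range of $\int\phi\,d\mu$ on $M(f)$. By \cite[Theorem 1.1]{Ar}, on this interval
\begin{equation}\label{arima}
b(\alpha)\ge D_0(\alpha),\quad\text{with equality whenever }D_0(\alpha)<H.
\end{equation}

The basin of a minimal set $A$ is $\{x:\omega(x)=A\}$. We call $A$ a \emph{wild attractor} if it contains a critical point and its basin has positive Lebesgue measure. There are finitely many wild attractors, each a Cantor set; see \cite{BL} for background. Let $\W$ be the union of their basins. We use the Koebe principle in the following form.
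\begin{itemize}
\item[(K)] There are $\epsilon_0,K_0>0$ such that, if $f^n$ maps an interval diffeomorphically onto an interval $2V$ of length less than $\epsilon_0$, then its distortion on the preimage of $V$ is at most $K_0$.
\end{itemize}
This holds for maps with negative Schwarzian derivative \cite[Chapter IV]{dMvS}. It also holds for $C^3$ maps with non-flat critical points whose periodic points are all hyperbolic repelling \cite[Theorem C]{vSV}.

\begin{thm}\label{thm A}
Let $f$ be as above and satisfy (K). Then $\dim_H(I\setminus\W)=H$. Moreover, for every continuous $\phi$ and every $\alpha\in[\alpha_{\min},\alpha_{\max}]$,
\[
\dim_H(B(\alpha)\setminus\W)=D_0(\alpha).
\]
\end{thm}

\begin{cor}\label{cor A}
Suppose in addition that every wild attractor is uniquely ergodic. Then for every $\alpha\in[\alpha_{\min},\alpha_{\max}]$ we have $b(\alpha)=1$ if $|B(\alpha)|>0$, and $b(\alpha)=D_0(\alpha)$ otherwise.
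\end{cor}

Our main result shows that unique ergodicity cannot be dropped.

\begin{thm}\label{thm B}
There exist a topologically exact $C^\infty$ interval map $F$ with negative Schwarzian derivative and only non-flat critical points, a $C^\infty$ function $\phi$ and $\alpha_*\in\mathbb R$ such that
\begin{equation}\label{main}
H<b(\alpha_*)\le\dim_H\bigcup_{\alpha\in\mathbb R}B(\alpha)<1 .
\end{equation}
Moreover:
\begin{itemize}
\item[(1)] $F$ has exactly one wild attractor. It attracts Lebesgue almost every point and is not uniquely ergodic. There is no physical measure.
\item[(2)] The supremum of $\dim_H Y$ over all forward invariant sets $Y$ on which $F$ is uniformly expanding is smaller than $b(\alpha_*)$.
\end{itemize}
\end{thm}

Thus $b(\alpha_*)$ is not a supremum of ratios $h(\mu)/\chi(\mu)$, and the question of \cite{Ar} has a negative answer even at a null level. For the quadratic maps without physical measure of Hofbauer and Keller \cite{HK} one has $H=1$, so by \eqref{arima} some level set still has full dimension. In our example, the points with convergent averages form a set of dimension less than one.

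Failures of the conditional variational principle were found by Iommi, Jordan and Todd \cite{IJT} for piecewise linear maps with countably many branches. We know of no earlier Cantor attractor of a smooth map with non-flat critical points which is not uniquely ergodic. We do not compute $b(\alpha_*)$, and our map is neither unimodal nor polynomial.

The idea of the construction is as follows. A \emph{trap} is an interval around a critical point of order $\ell$ which is restrictive except for a small central hole. Almost restrictive intervals go back to Johnson \cite{Jo}. Almost every point of a trap falls into the hole. We steer the critical orbit so that it creates a new trap inside the hole. The steering costs a factor $e^{-o(\ell)}$ near the critical value, hence only a factor $1-o(1)$ near the critical point. So the new trap fills most of the hole, and typical orbits move from each trap to the next.

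Between consecutive traps we insert a long saddle-node cascade; compare \cite{Ly}. We also pass to a two-sheeted cover, in the spirit of Veech \cite{Ve}. Orbits which stay on one sheet have convergent averages, while typical orbits change sheets infinitely often. Avoiding the changes costs less dimension than remaining recurrent, and this gives \eqref{main}.

The proof of Theorem \ref{thm A} adapts two ideas from complex dynamics: the study of conical points \cite{Pr}, and the comparison of a null set with its complement used by Bishop \cite{Bi} and by Avila and Lyubich \cite{AL}.

The paper is organized as follows. Section \ref{sec pre} collects standard facts. In Section \ref{sec A} we prove Theorem \ref{thm A} and Corollary \ref{cor A}. In Section \ref{sec con} we construct $F$. Section \ref{sec est} contains the main estimate. In Section \ref{sec B} we prove Theorem \ref{thm B}.

\subsection*{Notation and terminology}
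\begin{itemize}
\item $|A|$ is the Lebesgue measure of $A$. For an interval $V$, $\lambda V$ is the concentric interval of length $\lambda|V|$. We write $B(x,\rho)$ for a ball in $I$.
\item $X\asymp Y$ means $C^{-1}\le X/Y\le C$, and $X\vee Y:=\max\{X,Y\}$.
\item An open interval $T$ is \emph{nice} if the forward orbit of its boundary avoids $T$. Its \emph{entry domains} are the components of the sets of points which first enter $T$ at a given time $e\ge0$. They are pairwise disjoint.
\end{itemize}

\section{Preliminary}\label{sec pre}
We use the following standard facts.
\begin{itemize}
\item[(P1)] Let $f$ be topologically exact and let $W$ be an interval. If $|f^n(W)|$ is small, then $|W|$ is small, uniformly in $n$. If $|f^n(W)|\le|I|/2$, then $|W|\to0$ uniformly as $n\to\infty$.
\item[(P2)] (Besicovitch and Taylor \cite{BeT}.) Let $K\subset\mathbb R$ be compact with $|K|=0$, and let $t<1$. If the bounded complementary intervals $J$ of $K$ satisfy $\sum|J|^t<\infty$, then $\dim_HK\le t$.
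\item[(P3)] (\cite[Chapter IV.1]{dMvS}.) Let $\psi$ be a diffeomorphism onto an interval $T$ with Schwarzian derivative $S\psi\le0$. Then $\psi^{-1}$ does not expand hyperbolic metrics, and the derivative of $\log|(\psi^{-1})'|$ at $y$ has modulus at most $2/\operatorname{dist}(y,\partial T)$.
\item[(P4)] (\cite[Chapters II.6 and IV]{dMvS}.) A $C^3$ map with non-flat critical points has no wandering interval. If its Schwarzian derivative is negative, the immediate basin of each non-repelling cycle contains a critical point or an endpoint of $I$.
\item[(P5)] For $f$ as in Theorem \ref{thm A} we have $0\le h(\mu)\le\chi(\mu)$, and $H$ is approximated by the dimensions of uniformly expanding Cantor sets \cite[Section 1.1, Lemmas 2.2 and 3.5]{Ar}.
\end{itemize}

\section{Proofs of Theorem \ref{thm A} and Corollary \ref{cor A}}\label{sec A}
In this section $f$ satisfies the assumptions of Theorem \ref{thm A}. We call the critical points and the endpoints of $I$ \emph{singular}. Neighborhoods are taken relative to $I$.

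The pullback of an interval $W_n\ni f^n(x)$ along $x$ is the chain in which $W_i$ is the component of $f^{-1}(W_{i+1})$ containing $f^i(x)$. Its \emph{order} is the number of $i<n$ for which $W_i$ contains a singular point. A point $x$ is \emph{conical} if there are $\rho>0$ and $\nu$ such that the pullback of $B(f^n(x),\rho)$ has order at most $\nu$ for infinitely many $n$.

Let $V$ be a small interval with $2V\subset\operatorname{Int}I$. A \emph{copy} of $V$ is an interval $J$ such that some $f^n$, $n\ge1$, maps a neighborhood of $J$ diffeomorphically onto $2V$ and maps $J$ onto $V$.

\begin{lemma}\label{copies}
For $t\ge H$, every family of disjoint copies of $V$ contained in $V$ satisfies $\sum|J|^t\le(K_0|V|)^t$.
\end{lemma}
\begin{proof}
We may assume that the family is finite. By (P1) its branches generate a set coded by a full shift. Put $Z=\sum|J|^t$ and take the Bernoulli measure with weights $p_J=|J|^t/Z$. Spreading it along orbits gives $\mu\in M(f)$. If $\bar n$ is the mean return time, then $\bar nh(\mu)=-\sum p_J\log p_J$ by Abramov's formula, and $\bar n\chi(\mu)\le\sum p_J\log(K_0|V|/|J|)$. Hence
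\[
0\ge\bar n\,(h(\mu)-t\chi(\mu))\ge\log Z-t\log(K_0|V|).\qedhere
\]
\end{proof}

\begin{lemma}\label{conical}
The set of conical points has dimension at most $H$.
\end{lemma}
\begin{proof}
Let $x$ be conical, with $\rho$ small. Let $W_i\supset W_i'$ be the pullbacks of $B(f^n(x),\rho)$ and $B(f^n(x),\rho/2)$ at a time $n$ with order at most $\nu$. Split the chain at its singular steps. By (K) and non-flatness, $W_i$ contains a definite scaled neighborhood of $W_i'$ for every $i$. Hence the distortion on $W'_i$ is bounded along each non-singular stretch. At a singular step, $\sup_{W_i'}|f'|\le C|W'_{i+1}|/|W_i'|$. Thus
\[
\sup_{W_0'}|(f^n)'|\le C\rho/|W_0'|.
\]
The image $f^n(W_0')$ has length at least $\rho/2$ and contains at most $\nu$ singular values of $f^n|_{W_0}$. So $W'_0$ contains a copy $J$, with $|J|\ge c|W_0'|$, of an interval $V$ from a finite list depending on $\rho$ and $\nu$.

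It therefore suffices to bound the dimension of the set $L(V,C)$ of points lying in $CJ$ for arbitrarily small copies $J$ of $V$. For each dyadic $r$, choose a maximal disjoint family of copies in $V$ with length in $(r/2,r]$. By Lemma \ref{copies} it has $O(r^{-H})$ members. Bounded enlargements of these intervals cover $L(V,C)\cap\operatorname{Int}V$ infinitely often, so this set has dimension at most $H$.

Finally, take $N$ with $f^N(\operatorname{Int}V)=I$. All but finitely many points of $L(V,C)$ have a non-critical $f^N$-preimage in $\operatorname{Int}V$. Such a preimage lies in $L(V,C')$ for some integer $C'$, and $f^N$ is Lipschitz.
\end{proof}

Given a hyperbolic repelling cycle $O\subset\operatorname{Int}I$, the \emph{pieces of depth $k$} are the components of $I\setminus f^{-k}(O)$. They are nice, and their lengths tend to zero with $k$. By (P5) there are infinitely many such cycles.

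\begin{lemma}\label{minimal}
If $x$ is not conical, then $\omega(x)$ is minimal and contains a singular point.
\end{lemma}
\begin{proof}
If $\omega(x)$ contains no singular point, then $x$ is conical by (P1). Suppose that $A\subset\omega(x)$ is minimal and $y\in\omega(x)\setminus A$. Choose $O$ disjoint from $A$ and from the orbits of $x$ and $y$. Choose a piece $T\ni y$, of depth $k$, with $\overline T\cap A=\emptyset$.

The orbit of $x$ visits $T$ infinitely often, with unbounded gaps. So it visits entry domains $U$ of $T$ with arbitrarily large entry times. Follow $x$ to its first entry into $U$, and then to $T$. The pullback of $T$ consists of two chains of disjoint intervals, so it contains each singular point at most twice.

Now continue for $k$ steps, and then until the orbit is at distance at least $\rho_1$ from $O$, where $\rho_1$ is small and fixed. A ball of small fixed radius around the final point misses $O$, so it pulls back into $T$. By (P1) this adds at most $k$ to the order. Hence $x$ is conical.
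\end{proof}

\begin{lemma}\label{null}
If a minimal set $A$ contains a critical point and its basin has measure zero, then the basin has dimension at most $H$.
\end{lemma}
\begin{proof}
We may assume $H<1$. Fix $t\in(H,1)$, a cycle $O$ disjoint from $A$, and a closed neighborhood $N'$ of $A$ containing no singular point outside $A$. Let $N\subset N'$ be the union of the pieces of a large depth which meet $A$.

For each other piece $Y$ of that depth, choose a slightly larger interval $\hat Y$ disjoint from $A$. Call a pullback of $Y$ along an orbit segment in $N$ an \emph{exit domain}, and include $Y$ itself. By (P1), the corresponding pullback of $\hat Y$ stays in $N'$. It contains no singular point, since such a point would lie in $A$ and be mapped into $\hat Y$. By (K), each exit domain other than the pieces $Y$ contains a copy, of comparable length, of an interval $V$ from a finite list.

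Since $A$ is infinite, some interval $U$ with $A\cap\operatorname{Int}U\neq\emptyset$ has a diffeomorphic preimage in each $V$ of the list. By Lemma \ref{copies}, the exit domains $J\subset U$ satisfy $\sum|J|^t<\infty$.

Let $K$ be the complement of the union of the exit domains. Up to a countable set, it consists of the points which never leave $N$. By Lemma \ref{minimal}, these points are conical or lie in the basin of $A$. So $|K|=0$ by Lemma \ref{conical}, and (P2) gives $\dim_H(K\cap U)\le t$. Every point of the basin has an iterate in $K\cap U$, and $f$ is locally bi-Lipschitz outside a finite set. Hence the basin has dimension at most $t$.
\end{proof}

\emph{Proof of Theorem \ref{thm A}.}
A minimal set containing an endpoint but no critical point is a cycle. Its basin is countable by exactness. So Lemmas \ref{conical}, \ref{minimal} and \ref{null} give $\dim_H(I\setminus\W)\le H$. This proves the upper bound when $D_0(\alpha)=H$. Otherwise the upper bound follows from \eqref{arima}.

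The lower bound in \eqref{arima} is proved in \cite[Proposition 4.1]{Ar} with Cantor sets built from the branches of \cite[Lemma 3.5]{Ar}. That lemma allows the branches to be placed in any open subinterval of the base interval. Choose one whose closure misses the wild attractors. Every point of the resulting Cantor sets visits it infinitely often, so it lies outside $\W$. Taking $\phi=0$ gives $\dim_H(I\setminus\W)=H$. \qed

\emph{Proof of Corollary \ref{cor A}.}
The basin of a uniquely ergodic minimal set lies in one level set. So $B(\alpha)\cap\W=\emptyset$ whenever $|B(\alpha)|=0$. \qed

\section{Construction of the map}\label{sec con}
Let $\ell$ be a large even integer, and put
\[
\Lambda=\ell^{1/4},\quad\delta=e^{-\Lambda},\quad\eta=\Lambda/\ell,\quad\tau=\delta/\Lambda^2,\quad j=\lceil\ell\Lambda/\log(2\ell)\rceil .
\]
From now on $C$, $c$, $K$ and all implied constants are absolute. In particular they do not depend on $\ell$, on the parameter, or on the level $n$. We often use $(e^{-C\Lambda})^{1/\ell}\ge1-C\eta$ and $\eta\Lambda^2\to0$.

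Intervals named $P,Q,R$ are open and symmetric about $0$, with radii $p,q,r$. For an even map $\gamma$, we write $\gamma_+$ for its branch on the positive side.

\subsection{The family}
Let $|a|\le1/2$. Consider the continuous function on $[0,1]$ which equals $a+(x/\delta)^\ell$ until it reaches $3$, then decreases affinely to $-1$, and then increases affinely to the value $1$ at $x=1$. The two slopes have the same modulus, close to $6$. Extend it to $[-1,3]$ by
\[
F(-x)=F(x)\quad(|x|\le1),\qquad F(2-x)=2-F(x).
\]
Round the corners into non-degenerate turning points with the same values, and bend the affine pieces slightly. Keep the symmetries, and keep the formula $a+(x/\delta)^\ell$ where it is at most $2$. The condition $SF<0$ is implied by $(|F'|^{-1/2})''>0$ on each lap, so it can be achieved by an arbitrarily small change of this kind. We obtain a continuous family $F=F_a$ of $C^\infty$ maps of $[-1,3]$ with $SF<0$.

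We call $[-1,1]$ and $[1,3]$ the two \emph{sheets}. Identifying $x$ with $2-x$, we obtain the even map $f=1-|F-1|$ of $[-1,1]$. A branch of an iterate of $f$ is \emph{straight} if its lift to $F$ preserves the sheets, and \emph{twisted} if it exchanges them. Since $f$ is even, we also count $-f^e$ as an iterate. Its \emph{time} is $e$.

Put $P_0=(-1,1)$, and define $Q_1$ by $F(q_1)=1$, $q_1<2\delta$. The restriction $g_0$ of $f$ to $P_0\setminus\overline{Q_1}$ has eight branches onto $P_0$. If the modification is small enough, their inverses satisfy
\begin{equation}\label{top}
|(g_{0,i}^{-1})'(y)|\le\lambda_i+\delta^{10}(1+y)^{-1/2},
\end{equation}
where six of the $\lambda_i$ equal $(1-\delta+o(\delta))/6$ and two are $O(\delta/\ell)$.

\subsection{Targets, folds and traps}
A \emph{target over $R$} is an interval $Z\subset(0,1)$ together with an iterate $z$ which maps a larger interval $\hat Z$ diffeomorphically onto $\frac32R$, and maps $Z$ onto $R$.

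A \emph{fold over $R$} is an iterate $\gamma=\psi_0\circ f$, where the iterate $\psi_0$ maps a neighborhood of $f(0)$ diffeomorphically and increasingly onto $\frac32R$, and the critical value $v=\gamma(0)$ lies in $\overline R$. Its domain is the interval $\dom\gamma=(-d,d)$ with $\gamma(d)=r$. All our domains lie in $Q_1$, so $\gamma(x)=\psi(x^\ell)$ with $S\psi\le0$. For $0<x\le d$, (P3) gives
\begin{equation}\label{fold}
\gamma'(x)=\kappa(x)\,\ell\,\frac{\gamma(x)-v}{x},\qquad \gamma(x)-v\asymp r\Big(\frac xd\Big)^\ell\quad\text{if }v\le r/2,
\end{equation}
where $\kappa\asymp1$ and $\kappa(x)=1+O((\gamma(x)-v)/r)$. It also gives $\gamma''\ge\ell\gamma'/(2x)$ wherever $\gamma(x)-v\le C\sqrt\delta\,r$.

Let $(Z,z)$ be a target over $\tilde R$ with $\hat Z\subset R\setminus\dom\gamma$. Suppose that the $\gamma$-orbit of $0$ first leaves $\dom\gamma$ at time $i$, and that $\gamma^i(0)\in\overline Z$. The pullbacks of $\hat Z$ along $\gamma(0),\dots,\gamma^i(0)$ have smaller exit times than $0$, so they do not contain $0$. Hence $\pm z\circ\gamma^i$ is a fold over $\tilde R$, which we call the \emph{child through $Z$}. If its critical value lies in $\frac12\tilde R$, the radius $\tilde d$ of its domain satisfies
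\begin{equation}\label{child}
\gamma(\tilde d)-v\asymp|Z|/|(\gamma^{i-1})'(v)|.
\end{equation}
We say that a point \emph{crosses} $Z$ on a parameter interval if it stays in $\overline Z$ and moves from one endpoint to the other. If $\gamma^i(0)$ crosses $Z$, then the critical value of the child crosses $\tilde R$.

A fold $g$ is a \emph{trap} on $P\subset\dom g$ if $g(p)=p$ and $g(0)<-p$, and if after rescaling to $p=1$ the following holds: $g(x)=\psi(x^\ell)$ with $\psi'=2+O(\delta)$ on $[0,1]$, and the \emph{hole} $Q=\{x\in P:g(x)<-1\}$ has radius $(1+o(1))\delta$. On $P\setminus\overline Q$, a trap has two branches onto $P$.

In these coordinates put $\Xi_i=g_+^{-i}(\frac34P)$ for $i\ge1$. Near $1$ we have $g'=2\ell(1+O(\delta)+O(1-g))$. So the length of $\Xi_i$ is comparable to its distance from $1$, and consecutive distances have ratio $\asymp\ell$. The distance is $\asymp(2\ell)^{-i}$ for $i\le j$. With $i=\lceil j/2\rceil$, the interval $\hat Y=g_+^{-1}(-\Xi_i)$ defines a target $(Y,g^{i+1})$ over $\frac12P$. It lies at distance $\asymp\sqrt\delta\,p$ from $0$ and has length $\asymp\sqrt\delta\,p/\ell$. Its intermediate $g$-images avoid $\frac12P$.

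The map $g_0$ has similar targets over $\frac12P_0$. A point slightly to the right of the turning point near $\delta$ changes sheets, is mapped close to $-1$, and then leaves the fixed point $1$ along the last branch. This gives a twisted target $O_0$ whose length and distance from $0$ are $\asymp\delta^{3/4}$. Adding one more twisted step at the end gives a straight target whose length and distance from $0$ are $\asymp\sqrt\delta$. We take it as the target $Y$ of $P_0$. In both cases the intermediate images stay at a definite distance from $0$.

\subsection{The induction}
We construct nested compact parameter intervals $\I_n$ and straight traps $g_n$ on $P_n$, with holes $Q_{n+1}$, such that
\begin{equation}\label{sizes}
(1-C\eta)q_n\le p_n\le q_n,\qquad q_{n+1}\asymp\delta q_n\qquad(n\ge1).
\end{equation}
Put $R_n=\frac12P_{(n-2)\vee0}$, so that $c\delta^{-1}\le r_n/q_n\le C\delta^{-2}$. Let $(Y_n,y_n)$ be the straight target over $R_n$ described above. Let $Y_n'\subset Y_n$ be the part mapped onto $R_{n+1}$.

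The induction hypothesis is that on $\I_n$ we have the following objects, depending continuously on the parameter:
\begin{itemize}
\item the traps $g_k$ for $1\le k<n$;
\item a twisted target $(O_{n-1},o_{n-1})$ over $R_n$ with $\hat O_{n-1}\subset[\delta^{-1/5}q_n,\,C\delta^{3/4}r_n]$ and $|O_{n-1}|\ge e^{-C\Lambda}q_n$;
\item a straight fold $s_n$ over $R_n$ with domain in $Q_n$, whose critical value crosses $R_n$. When that value lies in $\frac12R_n$, the domain has radius at least $(1-C\eta)q_n$.
\end{itemize}
For $n=1$ we take $\I_1=[-\frac12,\frac12]$ and $s_1=f$.

\smallskip
\emph{Choice of $N_n$.} For every parameter in $\I_n$, every interval has an iterate meeting $Q_n$. Indeed, an interval containing one of the non-degenerate turning points eventually covers everything. So by (P4), an interval avoiding $Q_n$ forever would contain points attracted to a cycle with $0$ in its immediate basin. Since $\partial Q_n$ lands on a repelling cycle, the attracting cycle would meet $Q_n$, a contradiction.

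By compactness there is $T_n$ such that, for all parameters in $\I_n$,
\begin{equation}\label{Tn}
\text{every interval of length at least $e^{-n^2}$ meets $Q_n$ within $T_n$ iterates.}
\end{equation}
Let $L_n$ be the sum of the times of $y_n$ and $o_{n-1}$. Fix $N=N_n\ge2^{n+10}(L_n+T_n)$.

\smallskip
\emph{Step 1: a saddle-node cascade.} Write $s=s_n$, and extend it by the constant $r_n$ outside its domain $(-d,d)$. As $v$ moves from $0$ to $r_n$, the point $s^N(0)$ moves continuously from $0$ to $r_n$. Restrict to a parameter interval on which $v>0$ and $s^N(0)$ crosses $Y_n$. Then $x_i=s^i(0)$ increases, $x_{N-1}<d$, and $s(x)\ge x$ on $[0,d]$.

By \eqref{fold}, $s(x)-v\le\eta d$ at $x=(1-C\eta)d$ for a suitable $C$. Hence
\begin{equation}\label{channel}
v\ge(1-C\eta)d,\qquad x_2-x_1\ge e^{-C\Lambda}q_n,\qquad s''\ge e^{-C\Lambda}/q_n\ \text{ on }[v,x_{N-1}]\cup[v,s_+^{-1}(d)].
\end{equation}
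By convexity, $s'(x_i)\le(x_{i+2}-x_{i+1})/(x_{i+1}-x_i)$ for $1\le i\le N-2$. The product telescopes, so $(s^{N-1})'(v)\le e^{C\Lambda}$ \emph{independently of $N$}. Let $u_n$ be the child of $s_n$ through $Y_n$. It is a straight fold over $R_n$.

\smallskip
\emph{Step 2: two changes of sheet.} Restrict the parameter so that $u_n(0)$ crosses $O_{n-1}$, and let $w_n$ be the child of $u_n$ through $O_{n-1}$. Restrict again so that $w_n(0)$ crosses $O_{n-1}$, and let $g_n$ be the child of $w_n$ through $O_{n-1}$. Then $w_n$ is twisted and $g_n$ is straight.

By \eqref{fold} and \eqref{child}, the domains of $u_n$, $w_n$ and $g_n$ have radius at least $(1-C\eta)q_n$. For $g_n$ this holds once its critical value is in $\frac12R_n$, as it will be.

Let $O_n$ be the positive component of $w_n^{-1}(Y_n')$, and put $o_n=y_n\circ w_n$. This is a twisted target over $R_{n+1}$. By \eqref{fold},
\begin{equation}\label{On}
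\hat O_n\subset\tfrac{}{}\big[q_n/2,\ (1-c\eta)d\big]\setminus\dom g_n,\qquad|O_n|\ge c\delta q_n/\ell^2,
\end{equation}
where $d$ is the radius of $\dom w_n$.

\smallskip
\emph{Step 3: the next trap.} Write $g=g_n$, with domain $(-d,d)$. For $v\le0$, \eqref{fold} shows that $g$ has a unique positive fixed point $p=p_n$. As $v$ moves from $-p$ to $-r_n$, the point $g^j(0)$ moves from $p$ to $r_n$, with $g$ extended as in Step 1. Let $\I_{n+1}$ be a parameter interval on which $v<-p$ and $g^j(0)$ crosses $Y_n'$. Then $x_i=|g^i(0)|$ satisfies $p<x_1<\dots<x_{j-1}<d$.

By \eqref{fold} we have $p\ge(1-C\eta)d$, $x_{j-1}-p\asymp\eta p$, and $g'\ge\ell$ on $[p,d]$. In particular $x_1-p\le\ell^{2-j}p$. For $p\le x\le x_{j-2}$, \eqref{fold} now gives
\[
g'(x)=2\ell\big(1+O(\delta)+O((g(x)-p)/p)\big).
\]
Since $j\delta\to0$, it follows that
\begin{equation}\label{linear}
(g^{j-2})'=(1+o(1))(2\ell)^{j-2}\ \text{ on }[p,x_1],\qquad x_1-p\asymp(2\ell)^{2-j}\eta p .
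\end{equation}
The hole satisfies $(q_{n+1}/p)^\ell\asymp(x_1-p)/p$, so $q_{n+1}=(1+o(1))\delta p$. Thus $g_n$ is a trap on $P_n=(-p,p)$, and \eqref{sizes} holds.

Let $s_{n+1}$ be the child of $g_n$ through $Y_n'$. It is a straight fold over $R_{n+1}$ with domain in $Q_{n+1}$. By \eqref{linear}, the right side of \eqref{child} is at least $e^{-C\Lambda}(x_1-p)$. So the domain has radius at least $(1-C\eta)q_{n+1}$ when the critical value is in $\frac12R_{n+1}$.

The bounds for $O_n$ and $s_{n+1}$ used the earlier constants only through the fact that the domains have radius at least $q_n/2$. So the constants do not deteriorate with $n$, and the induction is complete. From now on we fix $a\in\bigcap_n\I_n$.

\subsection{Entry domains}
Put $\hat Q_k=\delta^{-1/8}Q_k$ and $\mathcal C=\bigcup_{k\ge1}(\hat Q_k\setminus Q_k)$.

\begin{lemma}\label{entry}
The intermediate $f$-images of the domains of $s_n,u_n,w_n,g_n,y_n,o_n$ avoid $\mathcal C\cup\hat Q_{n+1}$. In particular, the orbit of $0$ avoids $\mathcal C$. Each $Q_m$ is nice, and the first entry map from any of its entry domains extends to a diffeomorphism onto $\hat Q_m$. Hence its distortion is $1+O(\delta^{1/8})$.
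\end{lemma}
\begin{proof}
Each of these iterates is a composition of earlier ones. At the junctions, the image lies in a target, in its orbit in a trap, or in a cascade. So it lies in $P_k\setminus\hat Q_{k+1}$ for some $k\le n$, and hence outside $\mathcal C\cup\hat Q_{n+1}$, or in $Q_k\setminus\frac12Q_k$ with $k\le n$, where the same conclusion holds. The first two claims follow by induction. The boundary of $Q_m$ lands on $\partial P_{m-1}$, so $Q_m$ is nice.

Pull back $\hat Q_m$ along a first entry to $Q_m$. The other turning points of $f$ land on the fixed point $1$, so they do not occur in the chain. Suppose that $0$ occurs, and consider its last occurrence. The corresponding iterate of $0$ lies in $\hat Q_m$, hence in $Q_m$. So $0$ also belongs to the pullback of $Q_m$ at that time. This pullback is an entry domain with positive entry time, which contradicts $0\in Q_m$. The distortion bound follows from (P3).
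\end{proof}

\section{The main estimate}\label{sec est}
The aim of this section is the following bound.

\begin{prop}\label{key}
For every $m$, almost every point enters $Q_m$, and the entry domains $J$ of $Q_m$ satisfy $\sum|J|^{1-\tau}\le C^m$.
\end{prop}

\subsection{Inside a trap}
For $x\in P_k$ with first entry time $e$ into $Q_{k+1}$, put $\Gamma_k(x)=1\vee|(f^e)'(x)|$. The entry domains in $P_k$ are the pullbacks of $Q_{k+1}$ by the branches of $g_k$. They extend onto $P_k$, so their lengths are at most $C\delta p_k$.

\begin{lemma}\label{trap}
For $k\ge0$, almost every point of $P_k$ enters $Q_{k+1}$, and
\[
\frac1{|P_k|}\int_{P_k}\Gamma_k^{\tau\Lambda}\le e^{C\Lambda}.
\]
For $k\ge1$, the entry domains of length at most $2^{-c/\delta}|P_k|$ cover a third of $P_k$.
\end{lemma}
\begin{proof}
Put $\epsilon=\tau\Lambda=\delta/\Lambda$. For $k=0$, consider
\[
\mathcal L\omega=\sum_i|(g_{0,i}^{-1})'|^{1-\epsilon}\,\omega\circ g_{0,i}^{-1},\qquad\omega(y)=1+\delta^2\big((1+y)^{-1/2}+(1-y)^{-1/2}\big).
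\]
We have $\sum\lambda_i^{1-\epsilon}\le1-\delta/2$. Only the two outer inverse branches approach $\pm1$, and they multiply the singular term at $1$ by at most $\sqrt7/3+o(1)<0.9$. So \eqref{top} gives $\mathcal L\omega\le(1-\delta/4)\omega$. Therefore $\int|(f^e)'|^\epsilon=\sum_i\int_{Q_1}\mathcal L^i1\le C$. The same inequality with $\epsilon=0$ shows that almost every point enters $Q_1$.

For $k\ge1$, rescale to $P=(-1,1)$. Let $-\xi$ be the fixed point of the left branch, so that $1-\xi\sim\log\ell/\ell$. Put $M=(-\xi,\xi)$ and $M_i=g_+^{-i}(M)$. Almost every point of $P\setminus M$ lies in some $\pm M_i$. The first return map $G:M\setminus Q\to M$ has branches on $\pm g_+^{-1}(-M_i)$, $i\ge1$. Each is onto $M$ and extends onto $P$. Their lengths decrease geometrically for $i>\ell\Lambda$, so the sum of their square roots is at most $C\ell\Lambda$.

Follow the $G$-orbit of a Lebesgue random point of $M$, and stop it when it enters $Q$. Condition on the branches used so far. By (P3), the density of the current point is at most $\ell^C$, and it varies by a bounded factor on sets of bounded hyperbolic diameter in $P$. This has three consequences.
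\begin{itemize}
\item[(i)] The probability of stopping now is at most $C\delta$.
\item[(ii)] The expectation of $(1\vee\sup|G'|)^{1/2}$, with the supremum over the next branch, is at most $\ell^C$.
\item[(iii)] The probability of stopping now or after one more return is at least $c\delta/\log^2\ell$.
\end{itemize}
To see (iii), cover $M$ by a central interval of bounded hyperbolic length and $O(\log\ell)$ intervals on which $1-|x|$ ranges over $[u,10u]$, with $1-\xi\le u\le1/20$. One of them, $W$, has probability at least $c/\log\ell$. If $W$ is central we are done. Otherwise $\log(1+g)$ has derivative $\asymp\ell$ on $W$, and its range has length at least $4\log\ell$. Hence the preimages of the intervals $-\Xi_i$ fill a proportion $c/\log\ell$ of $W$. A proportion $c\delta$ of each of these returns to $Q$.

By (ii), Jensen's inequality, (iii) and the Cauchy--Schwarz inequality,
\[
\int_M\Gamma_k^\epsilon\le C\sum_{i\ge0}\ell^{C\epsilon i}\big(1-c\delta/\log^2\ell\big)^{i/4}\le C\delta^{-1}\log^2\ell .
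\]
The initial passage from $\pm M_i$ to $M$ costs a further factor of at most $\ell^C$. This proves the moment bound, and (iii) gives almost sure entry.

By (i), half of $M$ survives $c/\delta$ returns. The inverse branches of $g$ do not expand the hyperbolic metric of $P$. On $M\setminus Q$, the map $g$ expands this metric by at least $c\ell(1-x^2)\ge2$. This proves the last claim.
\end{proof}

Fix $m$. Call a bounded measurable even function $\Psi\ge0$ \emph{subordinate} if
\[
\Psi(x)\le(1\vee|(f^i)'(x)|)^\tau\,\Psi(f^i(x))\quad\text{whenever }x,\dots,f^{i-1}(x)\notin Q_m .
\]
By Lemma \ref{entry}, this inequality applies along all the orbit segments used below. A derivative of size at most $e^{C\ell}$ contributes a factor of at most $2$. For a subordinate $\Psi$, put
\[
\Theta_k=\frac1{|Q_k|}\int_{Q_k}\Psi,\qquad A_k=\frac1{q_k}\int_{Q_k\setminus P_k}\Psi\qquad(k\ge1).
\]
Set $\Theta_k=\Theta_1$ for $k\le0$, $A_0=0$, and $\Theta_n^*=\Theta_{n-2}+\Theta_{n-1}+\Theta_n$.

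\begin{lemma}\label{singular}
Let $0\le k<m$. Then $\int_{P_k}\Psi\le Cp_k\Theta_{k+1}$. Moreover, let $v\in P_k$ be postcritical up to sign, and let $J(v)$ be the entry domain of $Q_{k+1}$ containing it. Let $E\subset P_k$ satisfy $|y-v|\ge e^{-K\Lambda}p_k$ on $E$ and $|y-v|\ge|J(v)|/K$ on $E\cap J(v)$. Then
\[
\int_E\frac{\Psi(y)}{|y-v|}\,dy\le C\Lambda\Theta_{k+1}.
\]
\end{lemma}
\begin{proof}
On each entry domain $J\subset P_k$ we have $\int_J\Psi\le C\Theta_{k+1}\int_J\Gamma_k^\tau$. By Lemma \ref{trap}, $\Gamma_k^\tau$ has bounded norm in $L^\Lambda$ for the normalized measure. This gives the first claim.

If $J\ne J(v)$, then $v$ lies outside the pullback of $\hat Q_{k+1}$ containing $J$, by Lemma \ref{entry}. So $|y-v|$ is nearly constant on $J$. Rescale to $p_k=1$ and apply H\"older's inequality. The norm of $1/|y-v|$ on $\{\frac12e^{-K\Lambda}\le|y-v|\le2\}$, for the exponent conjugate to $\Lambda$, is at most $C\Lambda$. Finally, if $E$ meets $J(v)$, then $|J(v)|\ge e^{-K\Lambda}$, and $E\cap J(v)$ contributes at most $C\Theta_{k+1}$.
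\end{proof}

Let $Z$ be $Y_n$ or $Y_n'$, or $O_0$ if $n=1$. Suppose that the postcritical point $v\in Z$ is mapped to the middle half of the range of $Z$. Then $\operatorname{dist}(v,\partial Z)\ge c|Z|$ and $|J(v)|\le C|Z|$, so
\begin{equation}\label{window}
\int_{R_n\setminus Z}\frac{\Psi(y)}{|y-v|}\,dy\le C\Lambda\Theta_{n-1}.
\end{equation}

\subsection{Between two traps}
\begin{lemma}\label{cascade}
Let $1\le n<m$, and let $(\gamma,U,q,\kappa)$ be one of
\begin{itemize}
\item[(a)] $(s_n,\ \dom s_n\setminus\dom u_n,\ q_n,\ 1)$;
\item[(b)] $(g_n,\ \dom g_n\setminus P_n,\ q_n,\ 1)$;
\item[(c)] $(g_n,\ Q_{n+1}\setminus\dom s_{n+1},\ q_{n+1},\ 1/\Lambda)$, where $n+1<m$.
\end{itemize}
Then
\[
\frac1q\int_U\Psi\le C\eta\Lambda\Theta_n^*+\frac{C\kappa}{q_n}\int_{Q_n\setminus\dom\gamma}\Psi .
\]
\end{lemma}
\begin{proof}
We have $|U|\le C\eta q$. Almost every point of $U$ leaves $\dom\gamma=(-d,d)$ under $\gamma$ and arrives in $[d,r_n)$. Let $\Delta_i$ be the intervals on which the exit time is constant. We claim that
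\begin{equation}\label{three quarters}
\sum_i(|\Delta_i|/q)^{3/4}\le e^{C\Lambda}.
\end{equation}
In (b) and (c) the lengths decrease geometrically. In (a), all but boundedly many $\Delta_i$ are of the form $\pm[x,\gamma(x)]$ with $x\ge v$. By \eqref{channel}, the set of such $x$ where $\gamma(x)-x\le\sigma q$ has length at most $e^{C\Lambda}\sqrt\sigma q$. So at most $e^{C\Lambda}\sigma^{-1/2}$ of the intervals have length in $(\sigma q/2,\sigma q]$. Summing over dyadic $\sigma$ proves \eqref{three quarters}.

Let $v'$ be the last point of the $\gamma$-orbit of $0$ in the domain, and put $v''=\gamma(v')\in Y_n$. By \eqref{fold}, $d-v'\ge c\eta q_n$. Each branch of the exit map is onto $[d,r_n)$ and has an inverse defined on $(v',\frac32r_n)$, with one exception up to symmetry in (a) and (c). The exceptional branch follows the critical orbit. Its inverse is defined on one side of $v''$, and its image avoids the target $Z$, which is $Y_n$ in (a) and $Y_n'$ in (c).

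Push Lebesgue measure on $U$ forward by the exit map, weighted by the $\tau$-th power of $1\vee|\text{derivative}|$. Let $\varrho$ be the resulting density, so that $\int_U\Psi\le\int\Psi\varrho$.

Given $y\in[d,r_n)$, take an interval $W\subset[d,r_n]$ of length $(y-v')/4$ with endpoint $y$. Its preimages $W_i\subset\Delta_i$ are disjoint. By (P3), the non-exceptional branches contribute to $\varrho(y)$ at most
\[
\frac C{|W|}\sum_i|W_i|\Big(1\vee\frac{|W|}{|W_i|}\Big)^\tau\le\frac C{|W|}\Big(\sum_i|W_i|+\frac q\ell\Big).
\]
Here we used \eqref{three quarters} for the terms with $|W_i|<e^{-\ell}q$. For the exceptional branch, argue in the same way with $|W|=c\min\{y-v',|y-v''|\}$. We obtain
\begin{equation}\label{density}
\varrho(y)\le\frac{C\eta q}{y-v'}+\frac{C\eta q}{|y-v''|}\,1_{y\notin Z},
\end{equation}
where the last term is absent in (b).

In case (c), for $y\le q_n$, the first numerator can be improved to $Cq/\ell$. Indeed, take a point $x$ of the hole with $|g_n(x)|-p_n\ge(x_1-p_n)/2$, where $x_1=|g_n(0)|$. By \eqref{linear} and \eqref{fold}, it exits beyond $e^{c\Lambda}p_n>2q_n$. The remaining points of the hole have measure at most $Cq/\ell$, and they contain all the $W_i$.

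Now integrate $\Psi$ against \eqref{density}. The last term gives $C\eta q\Lambda\Theta_{n-1}$ by \eqref{window}. On $[d,q_n]$ the first term is at most $C\kappa q/q_n$. On $P_{n-1}\setminus Q_n$ it gives $C\eta q\Lambda\Theta_n$, by Lemma \ref{singular} with $v=v'$. If $n\ge2$, it also gives $C\eta q\Theta_{n-1}$ on $Q_{n-1}\setminus P_{n-1}$, and $C\eta q\Lambda\Theta_{n-1}$ on $R_n\setminus Q_{n-1}$, again by Lemma \ref{singular}.
\end{proof}

\begin{lemma}\label{twist}
Let $1\le n<m$, and let $U$ be $\dom u_n\setminus\dom w_n$ or $\dom w_n\setminus\dom g_n$. Then
\[
\frac1{q_n}\int_U\Psi\le C\eta\Theta_n^*+\frac C\Lambda A_{n-1}.
\]
\end{lemma}
\begin{proof}
Let $v\in O_{n-1}$ be the critical value of $u_n$ or $w_n$, respectively. By \eqref{fold}, the left side is at most $CX/\ell$, where
\[
X=\int_{\sup O_{n-1}}^{r_n}\frac{\Psi(y)}{y-v}\,dy .
\]
For $n=1$, apply \eqref{window}. For $n\ge2$, write $w=w_{n-1}$ with domain $(-d,d)$, and split $X$ at $d$ and $q_{n-1}$.

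By \eqref{On}, $d-v\ge c\eta q_{n-1}$. So the part over $[d,q_{n-1}]$ is at most $CA_{n-1}/\eta$. The part beyond $q_{n-1}$ is at most $C\Lambda\Theta_{n-1}$ by Lemma \ref{singular}.

Below $d$, substitute $z=w(y)$, and put $z_0=w(v)\in Y'_{n-1}$. Since $w(0)$ is much smaller than $z_0$, \eqref{fold} gives $dz/z\asymp\ell\,dy/y$. Hence
\[
\frac{dy}{y-v}\asymp\frac{dz}{z\log(z/z_0)}\le\frac{dz}{z-z_0}.
\]
By \eqref{window}, this part is at most $C\Lambda\Theta_{n-2}$. Altogether $X\le C\Lambda\Theta_n^*+CA_{n-1}/\eta$, and $\ell\eta=\Lambda$.
\end{proof}

\emph{Proof of Proposition \ref{key}.}
Let $C_1$ be the constant in the first claim of Lemma \ref{singular}. We show by induction on $n<m$ that
\begin{equation}\label{induction}
A_n\le\eta\Lambda^2\Theta_n,\qquad\Theta_n\le C_1\Theta_{n+1}.
\end{equation}
The earlier cases give $\Theta_n^*\le C\Theta_n$ and $A_{n-1}/\Lambda\le C\eta\Lambda\Theta_n$.

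Split $Q_n\setminus P_n$ along the chain
\[
Q_n\supset\dom s_n\supset\dom u_n\supset\dom w_n\supset\dom g_n\supset P_n .
\]
For $n\ge2$, the first part contributes at most $C\eta\Lambda\Theta_n$ to $A_n$, by Lemma \ref{cascade}(c) at level $n-1$. For $n=1$, the map $f$ sends this part onto $[\frac12,1]$ with derivative $\asymp\ell/q_1$, so it contributes at most $C\Theta_1/\ell$. The other four parts then contribute at most $C\eta\Lambda\Theta_n$ each. This follows in turn from Lemma \ref{cascade}(a), Lemma \ref{twist} (twice) and Lemma \ref{cascade}(b).

Hence $A_n\le C\eta\Lambda\Theta_n\le\eta\Lambda^2\Theta_n\le\Theta_n$ for large $\ell$. Since $2\Theta_n\le A_n+C_1\Theta_{n+1}$, we obtain \eqref{induction}. Consequently
\[
\int_{P_0}\Psi\le C^m\Theta_m .
\]

Apply this first to the indicator function of the set of points which never enter $Q_m$. Then $\Theta_m=0$, so this set is null. Next apply it to $|(f^e)'|^\tau1_{e\le T}$, where $e$ is the entry time, and let $T\to\infty$. By Lemma \ref{entry},
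\[
\sum|J|^{1-\tau}\le C^m|Q_m|^{-\tau}\le(2C)^m.\qquad\qed
\]

\section{Proof of Theorem \ref{thm B}}\label{sec B}
The projection from $[-1,3]$ to $[-1,1]$ is an isometry on each sheet. So we may estimate dimensions in the quotient.

\subsection{Exactness and the hyperbolic dimension}
Each entry domain of $Q_{m+1}$ lies in an entry domain of $Q_m$. By Lemma \ref{entry}, it has at most $2/3$ of its length. Since the entry domains of $Q_m$ are dense, every interval contains one of them for some $m$.

An iterate of $Q_m$ covers $Y_m$, hence $R_m$, which contains $Q_{m-1}$ if $m\ge2$. The image of $Q_1$ contains a one-sided neighborhood of the fixed point $1$. An iterate of this neighborhood covers a sheet, and $F$ maps each sheet onto $[-1,3]$. So $F$ is topologically exact.

Let $K_m$ be the set of points which never enter $Q_m$. By Proposition \ref{key} and (P2), $\dim_HK_m\le1-\tau$. A uniformly expanding forward invariant set stays away from the critical points, so it projects into some $K_m$. With (P5), we conclude:
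\begin{equation}\label{H}
\text{$H\le1-\tau$, and every such set has dimension at most $1-\tau$.}
\end{equation}

\subsection{Birkhoff averages}
Choose a $C^\infty$ function $\phi$ with $\phi(2-x)=-\phi(x)$ as follows. On $[-1,1]$ it is even, takes values in $[0,1]$, equals $1$ on $Q_1$ and vanishes outside $\hat Q_1$. By Lemma \ref{entry}, the average $\alpha_n$ of $\phi$ along $s_n$, starting on the first sheet, is the same for all points of the domain. We have $\alpha_1=1$.

The iterate $g_n$ consists of $N_n$ copies of $s_n$ followed by at most $2L_n$ steps. The iterate $s_{n+1}$ consists of $j$ copies of $g_n$ followed by at most $L_n$ steps. All the $s_n$ and $g_n$ are straight.

Fix $k$. By induction on $n\ge k$, each of $s_n$ and $g_n$ splits into copies of $s_k$ which start on the initial sheet, and other steps. The other steps make up a proportion at most $3\sum_{i=k}^nL_i/N_i\le2^{-k-7}$ of every initial segment. It follows that $\alpha_n\ge0.9$ for all $n$ and that $\alpha_n$ converges to some $\alpha_*\ge0.9$. It also follows that
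\begin{equation}\label{generic}
\text{$0$, and every orbit following $g_1^{m_1}$, then $g_2^{m_2}$, and so on, has average $\alpha_*$.}
\end{equation}
Here the orbit starts on the first sheet and $m_n\ge1$.

\subsection{The lower bound}
Consider the entry domains $J$ of $Q_{n+1}$ in $P_n$. By the last claim of Lemma \ref{trap}, a third of $P_n$ is covered by domains with $(|J|/|P_n|)^{-\tau}\ge1+c\Lambda^{-2}$. By the moment bound, there is $\epsilon_1>0$ depending only on $\ell$ such that the domains shorter than $\epsilon_1|P_n|$ fill a proportion at most $\eta$ of $P_n$.

Let $\mathcal J_n$ consist of the remaining domains, except $Q_{n+1}$ itself. Since $\eta=o(\Lambda^{-2})$, \eqref{sizes} gives
\begin{equation}\label{surplus}
\sum_{J\in\mathcal J_n}(|J|/|Q_n|)^{1-\tau}\ge1+c\Lambda^{-2}.
\end{equation}
Let $G\subset Q_1$ be the set of points whose first entry into $Q_n$ lies in a domain of $\mathcal J_n$, for every $n$. By \eqref{generic}, $G\subset B(\alpha_*)$.

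The set $G$ is defined by a tree of nested entry domains, with length ratios between $\epsilon_1/2$ and $1/2$. By Lemma \ref{entry} and \eqref{surplus}, there is $t>1-\tau$ such that $\sum|J'|^t\ge|J|^t$ for every $J$ in the tree, where $J'$ runs over the successors of $J$. Distribute mass among the successors in proportion to $|J'|^t$. Then each $J$ has mass at most $C|J|^t$. Since the ratios are bounded below, every ball of radius $\rho$ has mass $O_\ell(\rho^t)$. Therefore
\[
b(\alpha_*)\ge\dim_HG\ge t>1-\tau\ge H.
\]
Together with \eqref{H}, this proves the first inequality in \eqref{main} and assertion (2).

\subsection{The upper bound}
Put $E_n=o_n^{-1}(Q_{n+1})\subset O_n$. It is an entry domain of $Q_{n+1}$, and $|E_n|\ge e^{-C\Lambda}|Q_n|$.

Suppose that an orbit first enters $Q_n$ at a time $e\le T_n$, at a point of $E_n$. It then follows $N_n$ copies of $s_n$ on one sheet. After at most $2L_n$ further steps it arrives in $Q_{n+1}$ on the other sheet, where it follows $N_n$ more copies of $s_n$. Since $N_n\ge2^{n+10}(L_n+T_n)$, the average of $\phi$ has modulus at least $0.8$ after the first block and at most $0.1$ after the second. If this happens for infinitely many $n$, the averages diverge.

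Hence every point with convergent averages lies in one of the following sets.
\begin{itemize}
\item[(i)] The set $\bigcup_mK_m$. It has dimension at most $1-\tau$.
\item[(ii)] The set of points whose entry time into $Q_n$ exceeds $T_n$ for infinitely many $n$. By \eqref{Tn}, the corresponding entry domains are shorter than $e^{-n^2}$. By Proposition \ref{key}, the sum of their $(1-\tau/2)$-th powers is at most $\sum_nC^ne^{-\tau n^2/2}<\infty$. So this set has dimension at most $1-\tau/2$.
\item[(iii)] For some $n_0$, the set of points which enter every $Q_n$ and whose first entry avoids $E_n$ for all $n\ge n_0$.
\end{itemize}
By Lemma \ref{entry}, the set in (iii) is covered by entry domains $J$ of $Q_m$ of total length at most $2(1-\theta)^{m-n_0}$, where $\theta=e^{-C\Lambda}$. H\"older's inequality and Proposition \ref{key} give
\[
\sum|J|^{1-\epsilon\tau}\le\big(2(1-\theta)^{m-n_0}\big)^{1-\epsilon}C^{\epsilon m}.
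\]
This tends to zero for some $\epsilon>0$ independent of $n_0$. So the union of the sets in (iii) has dimension at most $1-\epsilon\tau$. This completes the proof of \eqref{main}.

\subsection{The attractor}
By \eqref{H} and Theorem \ref{thm A}, the set $\W$ has full measure. The non-degenerate critical points of $F$ land on the fixed point $1$, so every wild attractor contains $0$ or $2$.

Since $w_n$ is twisted and $w_n(0)\in Q_{n-1}$ for $n\ge2$, the orbit of each of these two points accumulates on the other. So there is exactly one wild attractor, and it contains both. By \eqref{generic} and symmetry, $\phi$ has average $\alpha_*$ along the orbit of $0$ and average $-\alpha_*$ along the orbit of $2$. Hence the attractor is not uniquely ergodic.

By \eqref{main}, the averages of $\phi$ diverge almost everywhere, so there is no physical measure. This proves (1) and completes the proof of Theorem \ref{thm B}. \qed

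\end{document}
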